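\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,mathtools,setspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\vdet}{\mV^{det}}
\newcommand{\vpois}{\mV^{pois}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\lo}{\underline{I}}
\newcommand{\hi}{\overline{I}}

\title[Uniqueness and Convergence in a Continuum Model]{Uniqueness and Convergence in a \\ Continuum Model of Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing

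\begin{abstract}
\citet{arnosti} introduced a family of continuum matching models indexed by a vacancy function, and proved that the stable outcome is unique if this function is strictly decreasing. We find the exact condition: every market with strict priorities has a unique stable outcome if and only if, for each capacity, the vacancy function misses one of the values $0$ and $1$ on $(0,\infty)$.

We then make uniqueness quantitative. In Arnosti's Poisson model, student-proposing and school-proposing deferred acceptance approach each other geometrically, at a rate that depends only on the maximum list length $\ell$ and the maximum capacity $C$. The number of schools, their popularity, and the distribution of preferences and priorities play no role. For all large $C$ and all $\ell\ge2$, the worst-case relaxation time is a tower of exactly $\ell-1$ exponentials, topped by $\frac12C\log C+O(C)$. For the remaining capacities we determine the height of the tower up to an additive constant. We also characterize the Lipschitz, integrable vacancy functions that admit a uniform geometric rate.
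\end{abstract}

\maketitle

\section{Introduction}

The stable matchings of \citet{gale-shapley} always exist, but there may be many of them, and they may react sharply to the arrival of a single participant \citep{akl}. Both features are obstacles for anyone who wants to forecast the outcome of a matching market. A forecaster would like a model whose prediction is unique, can be computed, and does not swing with small errors in the inputs. These properties should not deteriorate as the model is scaled up from a few schools to a city or a country.

The continuum model of \citet{al} has a unique stable matching if the distribution of student types has full support, or (under a regularity condition) if capacities are generic. However, some of its markets have several stable matchings. In the related stable allocation model of \citet{bb}, \citet{st} show that the markets with several stable matchings are precisely those at which the set of stable matchings varies discontinuously.

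\subsection{The Uniqueness Theorem of \texorpdfstring{\citet{arnosti}}{Arnosti (2022)}}

\citet{arnosti} places the model of \citet{al} within a larger family. Each member is specified by a {\em vacancy function} $\mV(\lambda,C)$: the chance that a school with $C$ seats has room for a student when the expected number of interested students ahead of her is $\lambda$. The choice $\vdet(\lambda,C)=\one(\lambda<C)$ recovers \citet{al}. Arnosti proposes
\[
\vpois(\lambda,C)=\sum_{k=0}^{C-1}\frac{e^{-\lambda}\lambda^k}{k!},
\]
and finds that it agrees closely with simulations of markets with small schools. His Theorem 3 says that {\em if priorities are strict and $\mV$ is strictly decreasing in $\lambda$, then the stable outcome is unique}. He computes this outcome by a monotone iteration that generalizes deferred acceptance, and reports that it converges quickly in examples.

This leaves two questions. First, which vacancy functions guarantee uniqueness? Second, how strong is the guarantee? The proof argues by contradiction with the rural hospital theorem, and gives no rate. It does not exclude large markets that come arbitrarily close to having several stable outcomes. Indeed, at a heavily oversubscribed school, $\vpois$ is almost flat over most of the relevant range.

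\subsection{Our Contributions}

Theorem \ref{thm:unique} answers the first question with a necessary and sufficient condition, which involves no continuity assumption. It also shows that uniqueness in all markets is automatically uniform: the number of iterations needed for a given accuracy is bounded in terms of the maximum list length $\ell$ and the maximum capacity $C$.

Theorem \ref{thm:geometric} determines when this uniform convergence is geometric. For Lipschitz, integrable vacancy functions, it is geometric if and only if $\mV(\lambda,C)<1$ for all $\lambda>0$. This holds in the Poisson model.

Theorem \ref{thm:tower} finds the best possible rate in the Poisson model. Write $\exp_n$ for the $n$-fold iterate of the exponential function. For large $C$, the worst-case number of iterations per factor $e$ of accuracy is
\[
\exp_{\ell-1}\left(\tfrac12C\log C+O(C)\right).
\]
For lists of length two this is $C^{C/2}e^{O(C)}$, and each further entry adds one exponential. A tower of height $\ell-O(1)$ is necessary even if each school has one seat. The slow markets are very large and very uneven, and Proposition \ref{prop:load} gives a simple, better rate when no school is too popular. Finally, Proposition \ref{prop:sensitivity} shows that changing a fraction $\varepsilon$ of the students changes interest by $O(\varepsilon\log(1/\varepsilon))$ per student, however large the market.

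Uniqueness of a limiting system of equations is also proved by \citet{menzel} for random utility markets and by \citet{wz} for a market with noisy signals, in both cases using the special structure of preferences. Among convergence results that allow arbitrary preferences, the closest concern finite markets. \citet{fkps} and \citet{hmv} show that with short lists, a constant number of rounds of deferred acceptance yields an almost stable matching. \citet{cc} remove the restriction on lists using a different algorithm. These results count blocking pairs or lost matches, and their error decays polynomially in the number of rounds. Ours concern the continuum model, bound the distance to the stable outcome itself, and give geometric decay. We know of no earlier rate for the general iteration of \citet{arnosti}.

\section{Model}\label{sec:model}

We use the framework of \citet{arnosti}. A {\em market} consists of a finite set of schools $\H$, positive integer capacities $C_h$, and a finite nonzero measure $\eta$ on the space $\Theta$ of student types. A type $\theta$ specifies a strict order $\succ^\theta$ on $\H\cup\{\emptyset\}$ and a priority $p_h^\theta\in[0,1]$ at each school. The student {\em lists} the schools that she prefers to the outside option $\emptyset$, and $\ell(\theta)$ is the number of such schools. Priorities are {\em strict} if $\eta(\{\theta:h\succ^\theta\emptyset,\ p_h^\theta=p\})=0$ for all $h$ and $p$.

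\begin{definition}
For $\ell\ge2$ and $C\ge1$, an {\bf $(\ell,C)$-market} is a market with strict priorities in which students list at most $\ell$ schools and schools have at most $C$ seats.
\end{definition}

\subsection{Definition of Stability}

A vacancy function is a map $\mV:\mathbb{R}_+\times\mathbb{N}\to[0,1]$ that is weakly decreasing in its first argument. Three maps connect a matching $M$, an interest function $I$ and an admissions function $A$:
\begin{align*}
\mI(M)_h(p)&=\int\one(p_h^\theta\ge p)\Big(1-\sum_{h'\succ^\theta h}M_{h'}(\theta)\Big)\,d\eta(\theta),\\
\mA(I)_h(p)&=\mV(I_h(p),C_h),\\
\M(A)_h(\theta)&=A_h(p_h^\theta)\prod_{h'\succ^\theta h}\big(1-A_{h'}(p_{h'}^\theta)\big).
\end{align*}
The outside option admits everyone, so $A_\emptyset=1$, and we record interest only for $h\in\H$. An outcome $(M,I,A)$ is {\em stable} if $I=\mI(M)$, $A=\mA(I)$ and $M=\M(A)$. Stable outcomes thus correspond to fixed points of $\T=\mI\circ\M\circ\mA$. Every market has at least one \citep[Theorem 1]{arnosti}.

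\subsection{Deferred Acceptance Algorithm}

Let $\lo^1$ and $\hi^1$ be the values of $\mI(\M(A))$ when schools admit everyone and no one, respectively. Student-proposing and school-proposing deferred acceptance are the iterations
\[
\lo^{k+1}=\T(\lo^k),\qquad\hi^{k+1}=\T(\hi^k).
\]
Because $\T$ preserves the pointwise order, $\lo^k$ increases, $\hi^k$ decreases, and every stable interest function lies between them. Define the {\em gap}
\[
\Delta_k=\frac{\|\hi^k-\lo^k\|}{\eta(\Theta)},\qquad\text{where}\quad\|I-\tilde I\|=\sum_{h\in\H}\sup_p|I_h(p)-\tilde I_h(p)|.
\]
This is the difference between the two iterations in the average number of schools in which a student is interested. With strict priorities, it also bounds the average total variation distance between a student's assignments under $\M(\mA(\lo^k))$ and $\M(\mA(\hi^k))$; see Appendix \ref{app:prelim}.

\section{Results}\label{sec:results}

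This section treats general vacancy functions. The proofs are in Appendix \ref{app:results}.

\subsection{Uniqueness}

\begin{theorem}[Uniqueness]\label{thm:unique}
For any vacancy function $\mV$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is no $C$ for which $\mV(\cdot,C)$ takes both of the values $0$ and $1$ on $(0,\infty)$.
\item Every market with strict priorities has a unique stable outcome.
\item For every $\ell$ and $C$, $\Delta_k\to0$ uniformly over all $(\ell,C)$-markets.
\end{enumerate}
If (a) fails, some market with strict priorities has a continuum of stable outcomes.
\end{theorem}

Strictly decreasing functions satisfy (a), so this contains Theorem 3 of \citet{arnosti}. It also covers functions such as $(1-\lambda/(2C))_+$ and $\min(1,e^{C-\lambda})$. Strict priorities cannot be dropped, even for $\vpois$.\footnote{Place $100$ single-seat schools on a cycle. For each school, let a mass $1/4$ of students list all schools in cyclic order starting there, and give everyone the same priority. A common admission probability $a\in(0,1]$ is stable if $-a\log a-(1-(1-a)^{100})/4=0$. The left side is negative at $a=1/20$ and $a=1$, and positive at $a=1/e$.}

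To see the idea, suppose that we try to move from one stable outcome to another. Additional interest in a school displaces students, who become interested in other schools. As in the rural hospital theorem \citep{roth,arnosti}, this chain of rejections can sustain itself only if it never fills an empty seat and never leaves a student unassigned. The first requires schools that are surely full, and the second requires students who are surely admitted.

\subsection{Geometric Convergence}

If every school has a good chance of an empty seat, rejection chains are short.

\begin{proposition}[Schools of Bounded Popularity]\label{prop:load}
In a market with strict priorities, let $v=\min_h\mV(\eta(\{\theta:h\succ^\theta\emptyset\}),C_h)$. Then $\Delta_{k+1}\le(1-v)\Delta_k$ for all $k$.
\end{proposition}

This bound degenerates as soon as one school becomes very popular. We want a rate that does not depend on $\eta$.

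\begin{definition}
The {\bf relaxation time} $\tau(\ell,C)$ of $\mV$ is the infimum of all $\tau>0$ such that
\begin{equation}\label{eq:rate}
\Delta_k\le3\ell\,e^{-(k-1)/\tau}\quad\text{for every $k\ge1$ and every $(\ell,C)$-market.}
\end{equation}
It is infinite if there is no such $\tau$. We call $\mV$ {\bf regular} if each $\mV(\cdot,C)$ is Lipschitz and has a finite, positive integral.
\end{definition}

The integral of $\mV(\cdot,C)$ is the enrollment of a school that faces unlimited interest. For $\vpois$ it equals $C$.

\begin{theorem}[Geometric Convergence]\label{thm:geometric}
Let $\mV$ be regular. Then $\tau(\ell,C)<\infty$ for all $\ell$ and $C$ if and only if $\mV(\lambda,C)<1$ for all $\lambda>0$ and all $C$.
\end{theorem}

The two routes to uniqueness in Theorem \ref{thm:unique} are therefore not equally strong. The function $(1-\lambda/(2C))_+$ has a uniform geometric rate, and $\min(1,e^{C-\lambda})$ does not.

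The intuition is that a displaced student with a short list is safe only if she is near the very top of some later school's ranking. Each school has room for only a small mass of such students. Thus a rejection chain either leaves students unassigned or spreads over many more schools. The gap $\Delta_k$ does not register this spreading. We replace it by a divergence of order $1+s$, for small $s>0$, which registers both effects and contracts in every iteration.

\section{The Poisson Vacancy Function}\label{sec:poisson}

We now take $\mV=\vpois$. The proofs are in Appendix \ref{app:poisson}.

\subsection{Relaxation Time}

\begin{theorem}[Optimal Rate]\label{thm:tower}
There are absolute constants $C_0$ and $\ell_0$ such that the relaxation time of $\vpois$ satisfies
\begin{align}
\tau(\ell,C)&\le\exp_{\ell-1}\left(\tfrac12C\log C+24C\right)&&\text{for all }\ell\ge2,\ C\ge1,\label{eq:upper}\\
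\tau(\ell,C)&\ge\exp_{\ell-1}\left(\tfrac12C\log C-6C\right)&&\text{for all }\ell\ge2,\ C\ge C_0,\label{eq:lower}\\
\tau(\ell,C)&\ge\exp_{\ell-\ell_0}(C)&&\text{for all }\ell>\ell_0,\ C\ge1.\label{eq:lower2}
\end{align}
\end{theorem}

The lower bounds do not depend on the prefactor in \eqref{eq:rate} or on which side proposes. If $\tau$ is the right side of \eqref{eq:lower} or \eqref{eq:lower2}, we construct a single market, with stable interest function $I$, in which both $\|\lo^k-I\|$ and $\|\hi^k-I\|$ are at least a constant times $e^{-k/\tau}$ for all $k$.

Informally, the tower arises as follows. Arrange schools in tiers of exponentially growing size. Most displaced students move to a smaller tier. This drift pays for occasional moves in the other direction: a fallback option that is used with probability $1/g$ can lie in a tier that is $e^{cg}$ times larger. There is so much room in that tier that the next fallback is needed with probability only about $e^{-cg}$. Each entry on the list repeats this step. The top of the tower reflects the fact that the marginal students at a school have mass of order $\sqrt C$, and $1-\vpois(\sqrt C,C)=C^{-C/2}e^{O(C)}$.

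\subsection{Sensitivity}

The same contraction compares stable outcomes of different markets.

\begin{proposition}[Sensitivity]\label{prop:sensitivity}
Consider two $(\ell,C)$-markets with the same schools and capacities. Suppose that their measures $\eta$ and $\tilde\eta$ have mass at most $n$, and that $|\eta-\tilde\eta|(\Theta)\le\varepsilon n$ for some $\varepsilon\in(0,1)$. Let $\bar\tau$ be the right side of \eqref{eq:upper}. Then their stable interest functions satisfy
\[
\|I-\tilde I\|\le80\,\varepsilon n\,\big(\bar\tau+\log(1/\varepsilon)\big).
\]
\end{proposition}

\section{Conclusion}

Once list lengths and capacities are bounded, the prediction of the Poisson model is approached geometrically and depends almost linearly on errors in the inputs, uniformly over all markets. The price of this generality is a tower in the list length, and Theorem \ref{thm:tower} shows that deferred acceptance cannot avoid it.

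Some questions remain. For $C<C_0$, we know the height of the tower only up to an additive constant. Theorem \ref{thm:geometric}, unlike Theorem \ref{thm:unique}, assumes regularity. Finally, all of our results concern the continuum model, and we have not addressed how well it approximates finite random markets.

\appendix

\section{Proofs from Section \ref{sec:results}}\label{app:results}

\subsection{Preliminaries and Proof of Proposition \ref{prop:load}}\label{app:prelim}

Fix a market with strict priorities. Write $V_h=\mV(\cdot,C_h)$ and $F_h=1-V_h$, and omit the subscript when the school is clear.

An {\em application} is a pair $e=(\theta,r)$ with $1\le r\le\ell(\theta)$. It has rank $r$, it is addressed to the $r$-th choice $h(e)$ of $\theta$, and it has priority $p(e)=p^\theta_{h(e)}$. We equip applications with the product of $\eta$ and counting measure. An integral with no limits or differential is over all applications, and $\int_h$ is over those addressed to $h$.

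A {\em profile} is a measurable function $x$ from applications to $[0,1]$. Its interest function is $I[x]_h(p)=\int_h\one(p(e)\ge p)\,x(e)$, and the {\em position} of $e$ under $x$ is $I[x]_{h(e)}(p(e))$. An admissions function $A$ has the profile
\[
x(e)=\prod_{h\succ^\theta h(e)}\big(1-A_h(p_h^\theta)\big),
\]
and telescoping gives $\mI(\M(A))=I[x]$.

We will compare two profiles $x\le X$. Denote their position functions by $i\le j$, and put
\[
d=X-x,\qquad R=F(j),\qquad\delta=F(j)-F(i),\qquad L_h=\int_hX.
\]
Note that $\|I[X]-I[x]\|=\int d$. Define updated profiles $x'\le X'$ by leaving rank one unchanged and setting $x'(\theta,r+1)=(xF(i))(\theta,r)$ and $X'(\theta,r+1)=(XR)(\theta,r)$. Their difference is
\begin{equation}\label{eq:update}
d'(\theta,r+1)=(dR+x\delta)(\theta,r).
\end{equation}
Let $x^k\le X^k$ be the profiles that generate $\lo^k$ and $\hi^k$. They agree at rank one, $x^k$ increases with $k$, and $X^k$ decreases. Since $x^{k+1}(\theta,r+1)=(x^{k+1}F(i^k))(\theta,r)$, and likewise for $X^{k+1}$,
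\begin{equation}\label{eq:sandwich}
(x^k)'\le x^{k+1}\le X^{k+1}\le(X^k)'.
\end{equation}

The next lemma is the change of variables behind Lemma 2 of \citet{arnosti}.

\begin{lemma}\label{lem:change}
For every profile $x$ with position function $i$, school $h$, priority $p$ and measurable $W\ge0$,
\[
\int_h\one(p(e)\ge p)\,x\,W(i)=\int_0^{I[x]_h(p)}W(\lambda)\,d\lambda.
\]
\end{lemma}

\begin{proof}
By strict priorities, the weakly decreasing function $J=I[x]_h$ is continuous and $J(1)=0$. For $0\le t\le J(p)$, the set $\{p'\ge p:J(p')\le t\}$ is an interval $[p_t,1]$ with $J(p_t)=t$. So the applications with priority at least $p$ and position at most $t$ have $x$-mass $t$. That is, positions are distributed according to Lebesgue measure on $[0,J(p)]$.
\end{proof}

\begin{lemma}\label{lem:school}
For profiles $x\le X$ and any school $h$:
\begin{enumerate}[label=(\roman*)]
\item $\int_hx\delta\le\int_hd\cdot(V(j)-V(L_h))$.
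\item $\int_hx\,\one(i<t\le j)\le\int_hd\cdot\one(j<t)$ for all $t>0$.
\item If $W:\mathbb{R}_+\to[0,1]$ is weakly decreasing and $h(e)=h$, then $\int_{i(e)}^{j(e)}W(\lambda)\,d\lambda\le\int_hd\cdot W(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part uses Lemma \ref{lem:change}. For (i),
\[
\int_h\big(d\cdot V(j)-x\delta\big)=\int_hXV(j)-\int_hxV(i)=\int_{I[x]_h(0)}^{L_h}V(\lambda)\,d\lambda\ge V(L_h)\int_hd.
\]
For (ii), $\int_hx\,\one(i<t)=\min(t,\int_hx)\le\min(t,L_h)=\int_hX\,\one(j<t)$. Subtract $\int_hx\,\one(j<t)$ from both sides. For (iii), the left side is the integral of $XW(j)-xW(i)$ over applications to $h$ with priority at least $p(e)$, and this integrand is at most $d\cdot W(j)$.
\end{proof}

By \eqref{eq:update} and Lemma \ref{lem:school}(i), any weights $\omega_r\in[0,1]$ that depend on the rank satisfy
\begin{equation}\label{eq:linear}
\int_{r\ge2}\omega_rd'\le\int(\omega_{r+1}dR+x\delta)\le\int d\cdot\big[1-(1-\omega_{r+1})F(j)-V(L_h)\big].
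\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:load}]
Apply \eqref{eq:sandwich} and \eqref{eq:linear} with all weights equal to one, and note that $L_h$ is at most the mass of students who list $h$.
\end{proof}

The claim about total variation in Section \ref{sec:model} follows similarly. Under the two matchings, the probabilities that $\theta$ gets none of her first $r$ choices differ by at most $(dR+x\delta)(\theta,r)$, computed from $(x^k,X^k)$. The total variation distance is at most the sum of these differences, and $\int(dR+x\delta)\le\int d$.

\subsection{Proof of Theorem \ref{thm:unique}}

\begin{proof}[Proof that (a) implies (c)]
For $t\in(0,1]$, let
\[
\gamma(t)=\min_{c\le C}\,\inf_{\lambda>0}\big[\mV(\lambda,c)+1-\mV(t\lambda,c)\big]\le1.
\]
We claim that $\gamma(t)>0$. If $V=\mV(\cdot,c)$ is constant on $(0,\infty)$, the infimum is one. Otherwise, there is $\lambda_0>0$ with $V(\lambda_0)>0$ and $V(t\lambda_0)<1$: take it large if $V$ misses $0$, and small if $V$ misses $1$. The infimum is then at least $\min(V(\lambda_0),1-V(t\lambda_0))$.

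Fix $\varepsilon\in(0,1)$. Let $a_2=1$, and for $2\le r\le\ell$ define
\[
t_r=\varepsilon/a_r,\qquad a_{r+1}=(a_r+1)/\gamma(t_r).
\]
Put $a=2a_{\ell+1}$ and $\omega_r=1-a_r/a$. Apply \eqref{eq:linear} to $(x^k,X^k)$; rank one and schools with $L_h=0$ contribute nothing. For an application of rank $r\ge2$ with $j\ge t_rL_h$, the bracket is at most
\[
1-\frac{a_{r+1}}{a}\big(F(j)+V(L_h)\big)\le1-\frac{a_r+1}{a}=\omega_r-\frac1a.
\]
For the other applications of rank $r$, the bracket exceeds this bound by at most $2a_r/a$. By Lemma \ref{lem:change}, their $X$-mass is at most $t_r\sum_hL_h\le t_r\ell\eta(\Theta)$. Hence, by \eqref{eq:sandwich}, the quantity $Z_k=\int_{r\ge2}\omega_r(X^k-x^k)/\eta(\Theta)$ satisfies
\[
Z_{k+1}\le Z_k-\Delta_k/a+2\varepsilon\ell^2/a.
\]
We have $0\le Z_k\le\ell$, and $\Delta_k$ is weakly decreasing. Summing gives $\Delta_k\le a\ell/k+2\varepsilon\ell^2$. As $a$ depends only on $\mV,\ell,C$ and $\varepsilon$, this proves (c).
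\end{proof}

\begin{proof}[Proof that (c) implies (b)]
Every market with strict priorities is an $(\ell,C)$-market for some $\ell$ and $C$. A stable interest function exists, and any two are within distance $\eta(\Theta)\Delta_k$ for every $k$.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Suppose that $V=\mV(\cdot,C)$ has $V(b)=1$ and $V(t)=0$, where $0<b<t$. Let $E(S)=\int_0^SV(\lambda)\,d\lambda$. Place $\ell\ge(t+1)/b$ schools of capacity $C$ on a cycle. For each school, a mass $E(t)$ of students lists all schools in cyclic order starting there. A student's priority at her $r$-th choice is uniform on $((r-1)/\ell,r/\ell)$, independently across $r$.

Choose any $S_1\in[t,t+1]$ and let $S_{r+1}=S_r-E(S_r)$. Then $0\le S_{r+1}\le(S_r-b)_+$, so $S_{\ell+1}=0$. At every school, let $I$ interpolate linearly between the values $I((r-1)/\ell)=S_r$. Put $z_r=S_r-S_{r+1}=E(S_r)$.

We claim that under $\mA(I)$, each school receives interest $z_r$ from applications of rank $r$. This holds for $r=1$ because $E(S_1)=E(t)$. If it holds for $r$, then by independence this interest is spread uniformly over positions in $[S_{r+1},S_r]$. The mass admitted is $E(S_r)-E(S_{r+1})=z_r-z_{r+1}$, so mass $z_{r+1}$ moves on. This proves the claim, and shows that $\T(I)=I$. Different values of $S_1$ give different stable outcomes.
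\end{proof}

\subsection{Proof of Theorem \ref{thm:geometric}: Sufficiency}\label{app:suff}

Let $0<s\le1/4$. For profiles $x\le X$, define
\[
\chi=\frac{d^{1+s}}{X^s}=X\Big(1-\frac xX\Big)^{1+s},
\]
with the convention $0/0=0$. This is increasing in $X$, decreasing in $x$, and at most $d$. The key step is a nonlinear inequality of Hardy type for a single school.

\begin{lemma}\label{lem:hardy}
Suppose that $V=V_h$ is $\beta$-Lipschitz with integral $\mu\in(0,\infty)$. There is a function $U\ge0$ with
\begin{equation}\label{eq:U}
U(\lambda)\le(32\beta\mu)^sV(\lambda)^{1-s}\ \text{ for all }\lambda,\qquad U(\lambda)\le\big(64\sqrt{\beta\lambda}\big)^sV(\lambda)\ \text{ if }\beta\lambda\le1,
\end{equation}
such that all profiles $x\le X$ satisfy
\[
\int_h\frac{x\,\delta^{1+s}}{R^s}\le\int_h\chi\,U(j).
\]
\end{lemma}

\begin{proof}
Let $W=V^{1/(1+s)}$ and $a=\int_hd\cdot W(j)$. The derivative $f=F'$ exists almost everywhere, lies in $[0,\beta]$, and vanishes almost everywhere on $\{FV=0\}$. Put $G=f\cdot(FW)^{-s}$. By H\"older's inequality and Lemma \ref{lem:school}(iii),
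\[
\delta^{1+s}=\Big(\int_i^jf\,d\lambda\Big)^{1+s}\le\Big(\int_i^jf^{1+s}(FW)^{-s}\,d\lambda\Big)\Big(\int_i^jFW\,d\lambda\Big)^s\le(\beta Ra)^s\int_i^jG\,d\lambda.
\]
Tonelli's theorem and Lemma \ref{lem:school}(ii) now give
\begin{equation}\label{eq:tonelli}
\int_h\frac{x\,\delta^{1+s}}{R^s}\le(\beta a)^s\int_h\Big(d\cdot\int_j^\infty G\,d\lambda\Big).
\end{equation}
Substituting $v=V(\lambda)$ and then $v=V(j)u$,
\[
\int_j^\infty G\,d\lambda=\int_0^{V(j)}(1-v)^{-s}v^{-s/(1+s)}\,dv\le W(j)\int_0^1(1-u)^{-s}u^{-s}\,du\le\frac{W(j)}{1-2s}\le16^sW(j).
\]
The last two steps use the Cauchy--Schwarz inequality and $s\le1/4$. Thus \eqref{eq:tonelli} is at most $(16\beta)^sa^{1+s}$.

Consider the probability density
\[
g(\lambda)=\frac{V(\lambda)}{2\mu}+\frac{\beta}{4\sqrt{\beta\lambda}}\one(\beta\lambda\le1)
\]
on $(0,\infty)$. It is positive wherever $V$ is. By Lemma \ref{lem:change}, applications with $j=0$ have no $X$-mass, and $\int_hXg(j)\le1$. A second use of H\"older's inequality gives
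\[
a^{1+s}\le\Big(\int_h\chi\,V(j)g(j)^{-s}\Big)\Big(\int_hXg(j)\Big)^s\le\int_h\chi\,V(j)g(j)^{-s}.
\]
We may therefore take $U=V\cdot(16\beta/g)^s$, with $U=0$ at zero and wherever $V=0$. The two terms of $g$ give the two bounds in \eqref{eq:U}.
\end{proof}

Now let $\mV$ be regular, with $\mV(\lambda,c)<1$ for $\lambda>0$, and fix $\ell$ and $C$. For each $c\le C$, let $\beta_c$ be a Lipschitz constant of $\mV(\cdot,c)$ and $\mu_c$ its integral. Choose $\kappa\ge1$ and $\Phi:(0,1]\to(0,1]$ such that
\[
\beta_c\mu_c\le\kappa\quad\text{and}\quad\Phi(z)\le1-\mV(z/\beta_c,c)\qquad\text{for all }c\le C.
\]
Define
\begin{equation}\label{eq:phi}
\varphi_2=8,\qquad\varphi_{r+1}=\frac{8(\varphi_r+\log\kappa)}{\Phi(e^{-2\varphi_r})}.
\end{equation}

\begin{lemma}\label{lem:contract}
Let $0<s\le1/\varphi_{\ell+1}$. For $2\le r\le\ell+1$, put $\omega_r=e^{-s(\varphi_r-8)}\in[1/e,1]$, and define $\Psi(x,X)=\int_{r\ge2}\omega_r\chi$. In every $(\ell,C)$-market, all profiles $x\le X$ satisfy
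\[
\Psi(x',X')\le e^{-2s}\Psi(x,X)+5\int_{r=1}\chi.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:update}, convexity and $x\le X$, the updated value of $\chi$ at $(\theta,r+1)$ is
\[
\frac{(dR+x\delta)^{1+s}}{(XR)^s}\le2^s\Big(\chi R+\frac{x\,\delta^{1+s}}{R^s}\Big),
\]
where both sides are evaluated at $(\theta,r)$. Integrating and applying Lemma \ref{lem:hardy} at each school,
\begin{equation}\label{eq:onestep}
\Psi(x',X')\le2^s\int\chi\cdot\big[\omega_{r+1}F(j)+U(j)\big].
\end{equation}
At rank one the bracket is at most $1+(32\kappa)^s\le1+e$, and $2^s(1+e)\le5$. It remains to show that for $2\le r\le\ell$ the bracket is at most $e^{-3s}\omega_r$. With $D=\varphi_{r+1}-\varphi_r-3$, this amounts to
\begin{equation}\label{eq:goal}
e^{-sD}F(\lambda)+e^{s(\varphi_r-5)}U(\lambda)\le1\qquad\text{for all }\lambda\ge0.
\end{equation}
Put $Q=\varphi_r+\log\kappa$ and $z=e^{-2\varphi_r}$. By \eqref{eq:phi}, $D\ge6Q/\Phi(z)$, and both $sQ$ and $sD$ lie in $[0,1]$.

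If $\beta\lambda\le z$, then by \eqref{eq:U} the second term of \eqref{eq:goal} is at most $(64e^{-5})^sV(\lambda)\le V(\lambda)$, which suffices. If $\beta\lambda>z$, then $F(\lambda)\ge\Phi(z)$, so the first term is at most
\[
(1-sD/2)F(\lambda)\le F(\lambda)-3sQ.
\]
By \eqref{eq:U} and the inequality $V^{1-s}\le V+s$, the second term is at most
\[
e^{sQ}V(\lambda)^{1-s}\le V(\lambda)+s+(e^{sQ}-1)\le V(\lambda)+3sQ.
\]
Adding these bounds proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of sufficiency]
Take $s=1/\varphi_{\ell+1}$, and let $\chi^k$ correspond to $(x^k,X^k)$. It vanishes at rank one. By \eqref{eq:sandwich}, the monotonicity of $\chi$ and Lemma \ref{lem:contract},
\[
\Psi(x^{k+1},X^{k+1})\le e^{-2s}\Psi(x^k,X^k).
\]
As $\Psi(x^1,X^1)\le\ell\eta(\Theta)$ and $\omega_r\ge1/e$, we get $\int\chi^k\le\ell\eta(\Theta)e^{1-2s(k-1)}$. By H\"older's inequality,
\[
\eta(\Theta)\Delta_k\le\Big(\int\chi^k\Big)^{1/(1+s)}\Big(\int X^k\Big)^{s/(1+s)}\le3\ell\eta(\Theta)e^{-s(k-1)}.
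\]
Thus $\tau(\ell,C)\le\varphi_{\ell+1}<\infty$.
\end{proof}

\subsection{Construction of Slow Markets}\label{app:slow}

In this section all schools have capacity $C$, and $V=\mV(\cdot,C)$ is Lipschitz, integrable and everywhere positive. Let $F=1-V$ and $f=F'$, and let $K\ge0$ be a random variable with $\p(K>\lambda)=V(\lambda)$. We first describe the rejection chains that we want, and then build a market that has them.

A {\em blueprint} of length $\ell$ has a finite set of at least two {\em classes}. Each class $v$ carries a nonzero measure $\nu_v$ of mass $|\nu_v|$, and these measures sum to Lebesgue measure on an interval $(0,L]$. The rejection rate of $v$ is $q_v=\int F\,d\nu_v/|\nu_v|<1$. One class is terminal. Every other class $v$ has a successor $v^+$ and a real {\em jump} $u_v$, and reaches the terminal class in at most $\ell-1$ steps. A {\em target} is a class that is a successor.

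The {\em walk} from $v$ moves from each class to its successor, making the corresponding jumps. On arriving in a class $w$, it stops with probability $1-q_w$. If it is in the terminal class and has not stopped, it is lost. Let $\sigma_v$ be the probability that it stops, and let
\[
D_v=\E\big[(\text{sum of the jumps made})\cdot\one(\text{the walk stops})\big].
\]
For a target $w$, define
\[
P(w,v)=\frac{1}{|\nu_w|(1-q_w)}\int f(\lambda)\,\nu_w((0,\lambda])\,d\nu_v(\lambda).
\]
Equivalently, draw $\Lambda$ from $\nu_w/|\nu_w|$ independently of $K$, and condition on $K>\Lambda$, an event of probability $1-q_w$. Then $P(w,v)$ is the probability that $K$ falls in class $v$, where classes that overlap share this probability in proportion to their densities.

\begin{lemma}\label{lem:blueprint}
Let $\gamma\in(0,1)$. Suppose that each target $w$ of a blueprint of length $\ell$ satisfies
\[
\text{\rm(B1)}\ \sum_{v:\,v^+=w}|\nu_v|q_ve^{-u_v}<|\nu_w|,\qquad
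\text{\rm(B2)}\ \sum_vP(w,v)D_v<0,\qquad
\text{\rm(B3)}\ \sum_vP(w,v)\sigma_v>1-\gamma.
\]
Then there are an $(\ell,C)$-market with stable interest function $I$ and a constant $c>0$ such that $\|\lo^k-I\|$ and $\|\hi^k-I\|$ are at least $c(1-\gamma)^k$ for all $k$.
\end{lemma}

\begin{proof}
We proceed in three steps.

{\em I. The market.} The conditions are strict and continuous in the jumps. We may thus assume that all jumps are integer multiples of some small $\xi>0$ with $e^\xi$ rational. Choose a positive multiple $u^*$ of $\xi$ so large that (B1) holds with $e^{-u_v}+e^{-u^*}$ in place of $e^{-u_v}$. Let $Y_0=\ell\max(u^*,\max_v|u_v|)$, and let $Y>2Y_0$ be a large number, chosen below.

The {\em levels} are the multiples $y$ of $\xi$ in $[0,Y+Y_0]$. At level $y$ there are $N_0e^y$ schools of each of $\ell$ cyclically ordered colors, where $N_0$ makes all these numbers integers. A {\em state} is a pair $(y,v)$. It leads to $(y+u_v,v^+)$ if $y+u_v\ge0$, and to $(y+u^*,v^+)$ otherwise. It leads nowhere if $v$ is terminal or the new level would exceed $Y+Y_0$. Writing $\to$ for this relation, put
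\[
b_{y,w}=|\nu_w|-\sum_{(y',v)\to(y,w)}e^{y'-y}|\nu_v|q_v>0.
\]
For each school at level $y$ and each class $v$, a mass $b_{y,v}$ of students starts in state $(y,v)$ and lists that school first. Their lists continue along $\to$. Each new school is drawn uniformly from those of the new level and the next color, so no school is repeated. In a state of class $v$, the student's priority is $1-\lambda/L$, where $\lambda$ is drawn independently from $\nu_v/|\nu_v|$. This is an $(\ell,C)$-market.

{\em II. The iteration.} Consider either version of deferred acceptance. By symmetry and independence, the $k$-th interest function of a school at level $y$, evaluated at $1-\lambda/L$, has the form
\[
J^k_y(\lambda)=\sum_wz^k_{y,w}\,\frac{\nu_w((0,\lambda])}{|\nu_w|}.
\]
The coefficients obey
\begin{equation}\label{eq:z}
z^{k+1}_{y,w}=b_{y,w}+\sum_{(y',v)\to(y,w)}e^{y'-y}z^{k+1}_{y',v}\,q^k_{y',v},\qquad q^k_{y,v}=\frac1{|\nu_v|}\int F(J_y^k)\,d\nu_v\quad(k\ge1),
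\end{equation}
where $z^1$ is given by the first equation with $q^0\equiv0$ or $q^0\equiv1$. The values $z_{y,w}=|\nu_w|$ give $J_y(\lambda)=\lambda$ and are stationary, so they define a stable interest function $I$. The iterates stay on one side of $I$. Hence all differences $q^k_{y,v}-q_v$ have the same weak sign, and by \eqref{eq:z} so do all differences $z^k_{y,w}-|\nu_w|$. The latter vanish unless $w$ is a target. They tend to zero by Theorem \ref{thm:unique}, applied to the vacancy function that equals $V$ for every capacity.

Define
\[
\zeta^k_{y,w}=e^y\big|z^k_{y,w}-|\nu_w|\big|,\qquad a^k_{y,w}=(1-q_w)\zeta^k_{y,w},\qquad c^k_{y,v}=e^yz^{k+1}_{y,v}\,|q^k_{y,v}-q_v|.
\]
Subtracting the stationary equation from \eqref{eq:z} gives
\begin{equation}\label{eq:zeta}
\zeta^{k+1}_{y,w}=\sum_{(y',v)\to(y,w)}\big(q_v\zeta^{k+1}_{y',v}+c^k_{y',v}\big).
\end{equation}
Moreover, $F$ is Lipschitz and differentiable $\nu_v$-almost everywhere. By dominated convergence, as $k\to\infty$,
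\begin{equation}\label{eq:linearize}
c^k_{y,v}=\sum_wa^k_{y,w}P(w,v)+o\Big(\sum_wa^k_{y,w}\Big),
\end{equation}
where the sums are over targets.

{\em III. A quantity that decays slowly.} Run the walk on states, following $\to$. For a walk from $(y,v)$, let $\psi(y,v)$ be the expectation of $(Y-y')_+$, where $y'$ is the level at which it stops, and lost walks count as zero. Put $Z_k=\sum_{y,w}(Y-y)_+\,a^k_{y,w}$. Unrolling \eqref{eq:zeta} yields
\begin{equation}\label{eq:Z}
Z_{k+1}=\sum_{y,v}c^k_{y,v}\,\psi(y,v)\qquad(k\ge0).
\end{equation}
A walk changes its level by less than $Y_0$. If $Y_0\le y<Y$, it meets neither boundary, so $\psi(y,v)\ge\sigma_v(Y-y)-D_v$. If $y<Y_0$, it does not meet the upper boundary, so $\psi(y,v)\ge\sigma_v(Y-y-Y_0)$. By (B2) and (B3), for large enough $Y$,
\begin{equation}\label{eq:subharmonic}
\sum_vP(w,v)\psi(y,v)>(1-\gamma)(Y-y)\qquad\text{for all levels $y<Y$ and targets $w$.}
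\end{equation}
These are finitely many strict inequalities. Discarding the terms with $y\ge Y$ in \eqref{eq:Z} and using \eqref{eq:linearize}, we obtain $Z_{k+1}\ge(1-\gamma)Z_k$ for all large $k$.

It remains to check that $Z_k$ is never zero. Given $y<Y$ and a target $w$, \eqref{eq:subharmonic} provides a class $v$ with $P(w,v)\psi(y,v)>0$. This class has $0<q_v<1$, so $c^0_{y,v}>0$ and $Z_1>0$. Furthermore, $q^k_{y,v}$ is a weakly increasing function of the coefficients $z^k_{y,\cdot}$, and its derivative in $z^k_{y,w}$ at the stationary point is positive. Thus $a^k_{y,w}>0$ implies $c^k_{y,v}>0$, and so $Z_k>0$ implies $Z_{k+1}>0$. The distance from the $k$-th iterate to $I$ is $\ell N_0\sum_{y,w}\zeta^k_{y,w}\ge\ell N_0Z_k/Y$, which completes the proof.
\end{proof}

All of our blueprints have the same shape. Given numbers $t>b=\varepsilon_1>\dots>\varepsilon_n>\varepsilon_{n+1}=0$ with $\varepsilon_{i+1}\le\varepsilon_i/2$, a width $\rho>0$, and integers $m,N\ge1$, we use
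\begin{itemize}
\item {\em safe} classes $S_1,\dots,S_n$, where $S_i$ has Lebesgue measure on $(\varepsilon_{i+1},\varepsilon_i]$;
\item {\em bulk} classes $B_1,\dots,B_m$, each with $1/m$ times Lebesgue measure on $(b,t]$;
\item {\em tail} classes $T_1,\dots,T_N$, where $T_i$ has Lebesgue measure on $(t+(2^{i-1}-1)\rho,\ t+(2^i-1)\rho]$.
\end{itemize}
Successors are given by $B_1\to\dots\to B_m\to S_1\to\dots\to S_n$ and $T_i\to S_1$. The length is $m+n$, and $|\nu_{S_1}|\ge b/2$. We say that the safe classes form a {\em ladder} on $(0,b]$ if $F(b)\le10^{-4}$ and their jumps are nonnegative and satisfy
\begin{equation}\label{eq:ladder}
\varepsilon_ie^{-u_{S_i}}\le\varepsilon_{i+1}/2\quad(i<n),\qquad\sum_{i<n}F(\varepsilon_i)u_{S_i}\le0.004.
\end{equation}
A ladder has three consequences. Fix a target $w$, and start the walk in class $v$ with probability $P(w,v)$.
\begin{enumerate}[label=(L\arabic*)]
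\item Condition (B1) holds at $S_2,\dots,S_n$, by the first part of \eqref{eq:ladder}.
\item Jumps out of safe classes contribute less than $0.02$ to the sum in (B2). Indeed, $P(w,S_i)\le F(\varepsilon_i)/V(b)\le2F(\varepsilon_i)$ and $q_{S_i}\le F(\varepsilon_i)$, so the jump out of $S_i$ is made with probability at most $3F(\varepsilon_i)$.
\item Condition (B3) holds for any $\gamma>3F(\varepsilon_n)$ once $N$ is large. Indeed, every $v\ne S_n$ has $\sigma_v\ge1-F(\varepsilon_n)\ge0.99$. So the sum in (B3) is at least $1-3F(\varepsilon_n)-V(L)/V(t)$, and $V(L)\to0$ as $N\to\infty$.
\end{enumerate}

\begin{lemma}\label{lem:bulk}
Let $b>0$ satisfy $F(b)\le10^{-4}$. There is an integer $m$, depending only on $V$ and $b$, such that for every ladder on $(0,b]$ with $n$ classes and every $\gamma\in(3F(\varepsilon_n),1)$, some blueprint of length $m+n$ satisfies {\rm(B1)--(B3)}.
\end{lemma}

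\begin{proof}
Take $t\ge\max(2b,8/b)$, $\rho=t$ and $m\ge4t/b$. Let $q$ be the common rejection rate of the bulk classes, and set
\[
u_{B_i}=-(1-q)\quad(i<m),\qquad u_{B_m}=0,\qquad u_{T_i}=\log(2\cdot4^it/b).
\]
Condition (B1) holds at $B_2,\dots,B_m$ because $qe^{1-q}<1$. At $S_1$, its left side is at most $t/m+\frac b4\sum_{i\le N}2^{-i}<b/2$. By (L1) and (L3), it remains to arrange (B2) for all $N$.

Let $c_0=\int_b^{2b}V\,d\lambda>0$. Every target has $1-q_w\ge c_0/t$. The class $T_i$ occupies $(2^{i-1}t,2^it]$, and on this interval $1\le u_{T_i}\le2\log\lambda$. Hence both $\p(K>t\mid K>\Lambda)$ and the contribution of tail jumps to (B2) are at most
\[
\frac{2t}{c_0}\int_t^\infty f(\lambda)\log\lambda\,d\lambda\le\frac2{c_0}\Big(V(t)\,t\log t+\int_t^\infty V\,d\lambda\Big).
\]
Because $V$ is integrable and $1/(t\log t)$ is not, the right side has limit inferior zero. Fix $t$ so that it is at most $0.01$.

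The walk then starts in a bulk class with probability at least $0.99-2F(b)\ge0.98$, and all bulk classes are equally likely. From $B_i$, it makes the jump out of $B_j$ and eventually stops with probability at least $0.99\,q^{j-i}$, for $i\le j<m$. So bulk jumps contribute at most
\[
-\frac{0.97}{m}\sum_{i=1}^m(1-q^{m-i}),
\]
which is below $-0.9$ for large $m$. Together with (L2), this proves (B2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:geometric}: Necessity}

\begin{proof}
Suppose that $V=\mV(\cdot,C)$ has $V(b)=1$ for some $b>0$. If $V$ also takes the value zero, Theorem \ref{thm:unique} gives a market in which $\Delta_k$ does not tend to zero. Otherwise, Appendix \ref{app:slow} applies. A single safe class on $(0,b]$ is a ladder, with $F(\varepsilon_1)=0$. For every $\gamma\in(0,1)$, Lemmas \ref{lem:blueprint} and \ref{lem:bulk} give an $(m+1,C)$-market in which $\Delta_k$ is at least a constant times $(1-\gamma)^k$. As $m$ does not depend on $\gamma$, we have $\tau(m+1,C)=\infty$.
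\end{proof}

\section{Proofs from Section \ref{sec:poisson}}\label{app:poisson}

For $V=\vpois(\cdot,C)$, the variable $K$ has the Gamma density $f(\lambda)=e^{-\lambda}\lambda^{C-1}/(C-1)!$, with mean and variance $C$. This density is maximized at $C-1$. By Stirling's bound, it is at most $(2\pi(C-1))^{-1/2}$ if $C\ge2$, so $f\le C^{-1/2}$ for all $C$. In particular, $F(\lambda)\le\lambda$. We also have
\begin{equation}\label{eq:gamma}
e^{-\lambda}\lambda^C/C!\le F(\lambda)\le\lambda^C/C!.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tower}: upper bound]
In Appendix \ref{app:suff}, take $\beta_c=c^{-1/2}$ and $\kappa=\sqrt C$. By \eqref{eq:gamma} and $c!\le c^c$, we have $1-\vpois(z\sqrt c,c)\ge(z/(e\sqrt c))^c$ for $z\le1$. So we may take $\Phi(z)=(z/(e\sqrt C))^C$, and \eqref{eq:phi} becomes
\[
\varphi_{r+1}=(8\varphi_r+4\log C)\exp\big(2C\varphi_r+C+\tfrac12C\log C\big).
\]
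Since $\varphi_2=8$ and $5C(64+4\log C)\le e^{7C}$,
\[
5C\varphi_3\le\exp\big(\tfrac12C\log C+24C\big).
\]
For $r\ge3$ we have $\varphi_r\ge8+\log C$, and therefore
\[
5C\varphi_{r+1}\le60C\varphi_r\,e^{3C\varphi_r}\le\exp(5C\varphi_r).
\]
It follows that $\tau(\ell,C)\le\varphi_{\ell+1}\le\exp_{\ell-1}(\frac12C\log C+24C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}: lower bounds]
We first build a ladder. Given $b>0$, define
\[
g_1=\frac{1}{1000F(b)},\qquad g_{i+1}=e^{g_i}.
\]
Call $b$ {\em admissible} if $g_1\ge\max(10,e^C)$ and $2e^{-2g_1}\le b\le e^{g_1}/2$. For admissible $b$ and any $n\ge1$, set
\[
\varepsilon_1=b,\qquad\varepsilon_i=g_i^{-2}\quad(2\le i\le n),\qquad u_{S_i}=3g_i\quad(i<n).
\]
Then $F(b)\le10^{-4}$ and $\varepsilon_{i+1}\le\varepsilon_i/2$. The first part of \eqref{eq:ladder} holds because $\varepsilon_{i+1}=e^{-2g_i}$ and $2\varepsilon_i\le e^{g_i}$. The second holds because $F(\varepsilon_i)\le\varepsilon_i$, which gives
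\[
\sum_{i<n}F(\varepsilon_i)u_{S_i}\le0.003+3\sum_{i\ge2}1/g_i\le0.003+6e^{-10}.
\]
Moreover, $F(\varepsilon_n)\le1/(1000g_n)$. We may therefore use $\gamma=1/(2g_n)$, for which $1-\gamma\ge e^{-1/g_n}$. By Lemma \ref{lem:blueprint}, if this ladder extends to a blueprint of length $\ell$ satisfying (B1)--(B3), then
\begin{equation}\label{eq:gn}
\tau(\ell,C)\ge g_n=\exp_{n-1}(g_1).
\end{equation}

{\em Large capacities.} Here one bulk class is enough. Take $m=1$, $n=\ell-1$, and
\[
b=80\sqrt C,\qquad\rho=10\sqrt C,\qquad t=C+\rho,\qquad u_{B_1}=-1,\qquad u_{T_i}=i\log4.
\]
By \eqref{eq:gamma}, $F(b)\le(80e/\sqrt C)^C$, and $\log(80e)<5.4$. So there is an absolute $C_0$ such that for $C\ge C_0$, the number $b$ is admissible, $b<t$, and
\begin{equation}\label{eq:g1}
g_1\ge\exp\big(\tfrac12C\log C-6C\big).
\end{equation}
We have $\int_0^tF\,d\lambda=\E(t-K)_+\le\rho+\E|K-C|\le11\sqrt C$. The left side of (B1) at $S_1$ is thus at most
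\[
11e\sqrt C+\sum_{i\ge1}2^{i-1}\rho\,4^{-i}=(11e+5)\sqrt C<b/2.
\]
For (B2), note that all targets are safe classes, so $1-q_w\ge1/2$. Chebyshev's inequality gives
\[
P(w,T_i)\le2\,\p(K>C+2^{i-1}\rho)\le0.08\cdot4^{-i},\qquad P(w,B_1)\ge F(t)-F(b)\ge0.98.
\]
Tail jumps therefore contribute at most $0.08\log4\sum_ii4^{-i}<0.05$, and the bulk jump contributes at most $-0.98\cdot0.99$. With (L1)--(L3), this establishes (B1)--(B3). Now \eqref{eq:gn} and \eqref{eq:g1} give \eqref{eq:lower}. Since $g_1\ge e^C$, we also have $\tau(\ell,C)\ge\exp_{\ell-1}(C)$.

{\em Small capacities.} Fix $C<C_0$. Since $g_1\ge1/(1000b)$, every sufficiently small $b$ is admissible. Fix one, and let $m$ be given by Lemma \ref{lem:bulk}. For $\ell>m$, \eqref{eq:gn} with $n=\ell-m$ gives $\tau(\ell,C)\ge\exp_{\ell-m}(C)$. Taking $\ell_0$ to be the largest of these finitely many values of $m$ proves \eqref{eq:lower2}.
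\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sensitivity}]
By comparing both measures with $\eta\wedge\tilde\eta$, it suffices to prove the bound with $40$ in place of $80$ when $\tilde\eta\le\eta$. In that case, induction shows that each iterate $\lo^k$ is weakly smaller under $\tilde\eta$ than under $\eta$. Theorem \ref{thm:unique} then gives $\tilde I\le I$.

Work in the market with measure $\eta$. Let $X$ be the profile of $\mA(I)$, and let $x$ be the profile of $\mA(\tilde I)$ multiplied by the density $d\tilde\eta/d\eta\le1$. Then $x\le X$, $I[x]=\tilde I$ and $I[X]=I$. Stability gives $x'=x$ and $X'=X$. Also, $\int_{r=1}\chi\le\int_{r=1}d\le\varepsilon n$.

Set $1/s=\bar\tau+\log(1/\varepsilon)$. We showed above that $\bar\tau\ge\varphi_{\ell+1}$, so Lemma \ref{lem:contract} yields
\[
\Psi(x,X)\le\frac{5\varepsilon n}{1-e^{-2s}}\le\frac{5\varepsilon n}{s},\qquad\text{and hence}\qquad\int\chi\le\varepsilon n+e\,\Psi(x,X)\le\frac{14\varepsilon n}{s}.
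\]
Pointwise, $d\le\varepsilon X+\varepsilon^{-s}\chi$, as one sees by considering whether $d\le\varepsilon X$. Finally, $\varepsilon^{-s}\le e$ and $\ell\le1/s$, so
\[
\|I-\tilde I\|=\int d\le\varepsilon\ell n+\frac{14e\,\varepsilon n}{s}\le\frac{40\,\varepsilon n}{s}.\qedhere
\]
\end{proof}

\end{document}
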